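\documentclass[10pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Ex}[theorem]{Example}
\DeclareMathOperator{\Ue}{U}\DeclareMathOperator{\Ze}{Z}\DeclareMathOperator{\Sa}{S}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\GVar}{GVar}
\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\hc}{hc}\DeclareMathOperator{\GK}{GKdim}
\newcommand{\g}{\mathfrak g}\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}\newcommand{\fa}{\mathfrak a}\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}\newcommand{\fv}{\mathfrak v}\newcommand{\fw}{\mathfrak w}
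\newcommand{\F}{\mathbb F}\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}\newcommand{\cW}{\mathcal W}

\begin{document}
\title{On multiplicities of bounded $(\mathfrak g,\mathfrak k)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\g$ be a semisimple Lie algebra over an algebraically closed field of characteristic 0, let $\fk\subset\g$ be a subalgebra, and let $M$ be a simple $(\g,\fk)$-module. A theorem of A.~Petukhov tells from the nilpotent orbit attached to the annihilator of $M$ whether the $\fk$-multiplicities of $M$ are bounded.

We find the exact bound. The annihilator of $M$ determines finitely many simple finite-dimensional modules over a finite W-algebra. The largest $\fk$-multiplicity of $M$ is the largest multiplicity in the restrictions of these modules to a generic stabilizer. The remaining multiplicities of these restrictions are the remaining generic $\fk$-multiplicities of $M$. It follows that for $\g=\mathfrak{sl}_n$ the multiplicities of a simple bounded module never exceed the Goldie rank of its annihilator. We show that for general $\g$ no function of the Goldie rank alone bounds them.

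{\bf Key words:} $(\g,\fk)$-modules, coisotropic actions, W-algebras, Goldie rank.

{\bf AMS subject classification.} 17B08, 17B10, 17B35, 22E47.
\end{abstract}
\maketitle

\section{Introduction}
A $(\g,\fk)$-module $M$ is bounded if the supremum $C_M$ of its $\fk$-multiplicities is finite. Let $M$ be simple with annihilator $I$, and let $\fk$ be the Lie algebra of a connected reductive subgroup $K$ of the adjoint group. Penkov and Serganova showed that $C_M$ depends only on $I$: by the proof of~\cite[Theorem~4.3]{PS1} it is the PI degree of $(\Ue(\g)/I)^K$. Petukhov~\cite{P1} proved that $C_M<\infty$ exactly when $K$ acts coisotropically on the nilpotent orbit $\cO$ attached to $I$. Kitagawa~\cite{Ki2} extended this criterion to restrictions to noncompact subgroups, and compared their multiplicities with the same PI degree. These theorems decide when the PI degree is finite, but do not give its value.

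In this article we compute the value. The ideal $I$ defines finitely many simple modules $E$ over the W-algebra of $\cO$, and the generic stabilizer $S$ of $K$ in $\cO$ acts on this W-algebra. Roughly speaking,
$$C_M=\text{the largest multiplicity in the restrictions }E|_S.$$
This holds for all central characters and, with a suitable definition of $K$, for all subalgebras $\fk$. In particular it characterizes the multiplicity-free simple $(\g,\fk)$-modules. We also find all generic multiplicities of $M$ and the Zariski closure of its set of $\fk$-types. Finally we consider the simpler estimate of $C_M$ by the Goldie rank of $I$. It is true for $\mathfrak{sl}_n$ and false for $\mathfrak{sp}_6$.

The closest earlier formulas are the stability theorems of Sato~\cite{Sa} and Kitagawa~\cite{Ki1}. They express multiplicities in sections of a bundle on a spherical variety through its generic fiber. In our formula $E$ replaces the fiber, and no geometric realization of $M$ is needed. For a Cartan subalgebra $\fk$, bounded modules were studied by Mathieu~\cite{Ma}, and their relation to the W-algebra of the minimal orbit is known, see for example~\cite{LL}. For the affine subspaces which describe the annihilator of a $\g$-module in the center of $\Ue(\fk)$ see~\cite{Ki3}. In our setting we locate these subspaces by means of $E$.

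\section{Definitions}
\subsection{Multiplicities}
The base field $\F$ is algebraically closed of characteristic 0. We fix a semisimple Lie algebra $\g$ with adjoint group $G$, and identify $\g$ with $\g^*$ by the Killing form. For a subalgebra $\fk$, a {\it $(\g,\fk)$-module} is a $\g$-module $M$ on which $\fk$ acts locally finitely. We write $[M:V]$ for the Jordan--H\"older multiplicity of a simple finite-dimensional $\fk$-module $V$, call $V$ a {\it $\fk$-type} of $M$ if $[M:V]\ne0$, and put
$$C_M:=\sup\nolimits_V[M:V].$$
The module is {\it admissible} if all $[M:V]$ are finite, {\it bounded} if $C_M<\infty$, and {\it multiplicity-free} if $C_M=1$. The subalgebra $\fk$ is {\it algebraically reductive} if it is the Lie algebra of a connected reductive subgroup $K\subset G$.

\subsection{Associated varieties}
Let $M$ be a simple $\g$-module with associated variety $\Var(M)$. Put
$$I:=\Ann_{\Ue(\g)}M,\qquad A:=\Ue(\g)/I.$$
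The zero set $\GVar(M)$ of $\gr I$ is the closure of a nilpotent orbit $\cO$~\cite{Jo}. It is {\it $K$-coisotropic} if a general $K$-orbit is a coisotropic subvariety of $\cO$. We will use the following result.

\begin{theorem}[{\cite[Theorem~3.1]{P1}}]\label{TP}
If $\fk$ is algebraically reductive, then a simple $(\g,\fk)$-module $M$ is bounded exactly when $\GVar(M)$ is $K$-coisotropic.
\end{theorem}

\subsection{W-algebras}\label{SW}
Include a point $e\in\cO$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$, and let $\g(i)$ be the eigenspaces of $\ad h$. The centralizer $Q$ of the triple is a maximal reductive subgroup of $G_e$. It acts on the W-algebra $\cW$ of $e$. The Kazhdan filtration of $\cW$ satisfies $F_0\cW=F_1\cW=\F$.

We filter $\Ue(\g)$ by placing $\g$ in degree 2. For a filtered algebra $R$ put $R_\hbar:=\bigoplus_i\hbar^iF_iR$. The superscript $\wedge$ denotes completion at the point $e$, $\hbar=0$. In particular $\cW_\hbar^\wedge=\prod_i\hbar^iF_i\cW$. Let $(\fv,\omega)$ be the symplectic $Q$-module $T_e^*\cO$, and let $\F[[\fv]]$ be its completed symmetric algebra. We denote by $\mathbb A$ the completed Weyl algebra with the relations $[v,v']=\hbar^2\omega(v,v')$, and identify it with the space $\F[[\fv,\hbar]]$ by symmetrization.

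The next theorem is due to Losev, see~\cite[Sections~1.2 and~2.3, Proposition~3.3.1]{Lo1} and the summary in~\cite[Section~3.1]{LP}.

\begin{theorem}\label{TL}
(a) There is a $Q\times\F^\times$-equivariant isomorphism of topological $\F[[\hbar]]$-algebras
$$\Ue(\g)_\hbar^\wedge\cong\mathbb A\,\widehat\otimes_{\F[[\hbar]]}\,\cW_\hbar^\wedge.$$
Here $\F^\times$ acts linearly on $\fv$, with weight $1$ on $\hbar$, weight $i+2$ on $\hbar^2\g(i)$, and weight $i$ on $\hbar^iF_i\cW$.

(b) It induces an isomorphism $A_\hbar^\wedge\cong\mathbb A\,\widehat\otimes_{\F[[\hbar]]}B_\hbar^\wedge$, where $B=\cW/I_\dagger$ for a maximal $Q$-stable ideal $I_\dagger$. The dimension of $B$ is finite and equals the multiplicity ${\rm mult}_\cO A$ of $\gr A$ along $\cO$.
\end{theorem}

Thus $B$ is semisimple and $Q$ permutes its simple modules $E$ transitively. We write $d(I)$ for their common dimension.

For $x\in\mathfrak q={\rm Lie}\,Q$ let $q_x\in\Sa^2\fv$ be the element such that $\hbar^{-2}\ad q_x$ is the action of $x$ on $\fv$. Then $\hbar^2x-q_x$ commutes with $\mathbb A$ and has weight 2. Hence
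\begin{equation}\label{Eiota}
x=\hbar^{-2}q_x+\iota(x),\qquad\iota(x)\in\cW.
\end{equation}
The map $\iota$ is a $Q$-equivariant homomorphism of Lie algebras, and $\ad\iota(x)$ is the action of $x$ on $\cW$. We also write $\iota$ for the induced map $\Ue(\mathfrak q)\to B$.

\section{Main theorem}\label{Smain}
Let $\fk$ be any subalgebra of $\g$. Let $\hat K\subset G$ be the smallest algebraic subgroup whose Lie algebra $\hat\fk$ contains $\fk$, and let $K$ be a maximal reductive subgroup of $\hat K$. Both groups are connected. If $\fk$ is algebraically reductive, then $\fk={\rm Lie}\,K$.

Let $M$ be a simple $(\g,\fk)$-module, let $e$ be a general point of $\cO$, and put $S:=K_e$. The group $S$ is reductive if $M$ is admissible, and so in particular if $\cO$ is $K$-coisotropic (Propositions~\ref{Pred} and~\ref{Pgeom}). In this case we choose the triple so that $S\subset Q$, and put
$$\Sigma:=\{\text{isomorphism classes of simple $B^S$-modules}\}.$$
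This finite set is easy to describe. The stabilizer $S_E\subset S$ of a simple $B$-module $E$ has finite index and acts on $E$ projectively. The algebra $B^S$ is the product of the algebras $\End(E)^{S_E}$ over representatives $E$ of the $S$-orbits. Therefore $B^S$ is semisimple, and {\it the numbers $\dim\sigma$, $\sigma\in\Sigma$, are the nonzero multiplicities of irreducible projective representations of $S_E$ in $E$}, for the various $E$.

\begin{theorem}\label{Tmain}
Let $\fk$ be any subalgebra of $\g$, let $M$ be a simple $(\g,\fk)$-module, and let $m$ be a positive integer. The following conditions are equivalent:

(1) $[M:V]\le m$ for all $V$,

(2) $\GVar(M)$ is $K$-coisotropic and $\dim\sigma\le m$ for all $\sigma\in\Sigma$.\\
In other words, $C_M=\max_{\sigma\in\Sigma}\dim\sigma$ if $\GVar(M)$ is $K$-coisotropic, and $C_M=\infty$ otherwise.
\end{theorem}

The smaller numbers $\dim\sigma$ are also visible in $M$. Assume that $\fk$ is algebraically reductive and $M$ is admissible. Fix a Cartan subalgebra $\ft\subset\fk$ with Weyl group $W_K$. We view the center $\Ze(\fk)$ of $\Ue(\fk)$ as the algebra of functions on $\ft^*/W_K$, and write $\chi_V\in\ft^*/W_K$ for the infinitesimal character of $V$.

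Let $\mu:\cO\to\fk^*$ be the restriction map. By Proposition~\ref{Pgeom} we have $\overline{\mu(\cO)}=\overline{K\fa^*}$ for a subspace $\fa^*\subset\ft^*$, and we may assume that $\mu(e)\in\fa^*$. Then $[L,L]\subset S\subset L$, where $L$ is the centralizer of $\fa^*$ in $K$, and $\fs={\rm Lie}\,S$ is the annihilator of $\fa^*$ in $\fl={\rm Lie}\,L$. Hence $\iota$ maps $\Ze(\fs)$ to the center of $B^S$, and $\Ze(\fs)$ acts on each $\sigma\in\Sigma$ by a character. Choose $\nu_\sigma\in\ft^*$ whose restriction to $\ft\cap\fs$ is a Harish-Chandra parameter of this character, and put
$$Y_\sigma:=\text{the image of }\nu_\sigma+\fa^*\text{ in }\ft^*/W_K.$$
This is an irreducible closed subvariety of dimension $r:=\dim\fa^*$.

\begin{theorem}\label{Tgen}
Let $\fk$ be algebraically reductive and let $M$ be a simple admissible $(\g,\fk)$-module.

(a) The Zariski closure of the set of infinitesimal characters of the $\fk$-types of $M$ is $\bigcup_{\sigma\in\Sigma}Y_\sigma$.

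(b) If $M$ is bounded, then its set of $\fk$-types is a union of subsets $\Lambda_\sigma$, $\sigma\in\Sigma$, such that

$\bullet$ $\{\chi_V\mid V\in\Lambda_\sigma\}$ is a dense subset of $Y_\sigma$,

$\bullet$ $[M:V]\le\dim\sigma$ for all $V\in\Lambda_\sigma$,

$\bullet$ $[M:V]=\dim\sigma$ for all $V\in\Lambda_\sigma$ with $\chi_V$ outside a certain proper closed subset of $Y_\sigma$.
\end{theorem}

The sets $\Lambda_\sigma$ themselves are not determined by $I$. Already for $\mathfrak{sl}_2$, a highest weight module and a lowest weight module can have the same annihilator and different weights.

\begin{Ex}
Let $\g=\mathfrak{sl}_3$, $K={\rm SO}_3$, and let $\cO$ be the minimal orbit. Then $Q$ is a one-dimensional torus and $S$ is its subgroup of order 2. The weights of $E$ form an unbroken string of length $d=d(I)$. So the generic multiplicities are $\lceil d/2\rceil$ and $\lfloor d/2\rfloor$. This agrees with the explicit computation in~\cite[Corollary~9.19]{PS2}.
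\end{Ex}

\begin{corollary}\label{Cmain}
Let $\fk$ be any subalgebra of $\g$ and let $M$ be a simple bounded $(\g,\fk)$-module.

(a) $M$ is multiplicity-free if and only if $B^S$ is commutative.

(b) $C_M\le d(I)\le\sqrt{{\rm mult}_\cO A}$. If $S$ is trivial, then $C_M=d(I)$.

(c) Let $\F=\mathbb C$. If $\g=\mathfrak{sl}_n$, or if $\g$ is classical and $M$ has integral central character, then $C_M$ is at most the Goldie rank of $A$.
\end{corollary}
\begin{proof}
Parts (a) and (b) follow from Theorems~\ref{Tmain} and~\ref{TL}(b). In the two cases of (c) the Goldie rank equals $d(I)$, by~\cite{Pr} and by~\cite[Theorems~1.2 and~1.3]{Lo2} respectively.
\end{proof}

Part (c) does not extend to all primitive ideals.

\begin{theorem}\label{Tgoldie}
Let $\F=\mathbb C$, $\g=\mathfrak{sp}_6^{\oplus n}$ and $\fk=\mathfrak{sp}_2^{\oplus3n}$. There is a simple $(\g,\fk)$-module $M$ with $C_M=2^n$ whose annihilator has Goldie rank $1$.
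\end{theorem}

\section{Algebraic subalgebras}
Here we reduce Theorem~\ref{Tmain} to algebraically reductive subalgebras. We follow~\cite[Section~4]{P1}, but we do not assume admissibility and we keep track of the exact multiplicities.

\begin{lemma}\label{Lalg}
Every simple $(\g,\fk)$-module $M$ is a $(\g,\hat\fk)$-module.
\end{lemma}
\begin{proof}
The elements of $\g$ which act locally finitely on $M$ form a subalgebra $\mathfrak f$~\cite{F}, and $M$ is a $(\g,\mathfrak f)$-module by the PBW theorem. It suffices to prove that $\mathfrak f$ is algebraic.

Let $x\in\mathfrak f$ have Jordan decomposition $x_s+x_n$, and let $T_x$ be the smallest torus whose Lie algebra $\ft_x$ contains $x_s$. Let $M_a\subset M$ and $U_b\subset\Ue(\g)$ be the generalized eigenspaces of $x$ and $\ad x$. Since $U_bM_a\subset M_{a+b}$, every nonzero $M_a$ is a simple module over $U_0=\Ue(\g)^{T_x}$. The algebra $\gr U_0$ is finitely generated and $\ft_x$ is central in $U_0$. By Quillen's lemma $\ft_x$ acts on $M_a$ by scalars. Thus $\ft_x\subset\mathfrak f$, and then $x_n\in\mathfrak f$. So $\mathfrak f$ is spanned by algebraic subalgebras, and hence is algebraic.
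\end{proof}

\begin{proposition}\label{Pred}
Put $\fk_0:={\rm Lie}\,K$. Every simple $(\g,\fk)$-module $M$ is a $(\g,\fk_0)$-module, and there is a bijection between its $\fk$-types and its $\fk_0$-types which preserves multiplicities.
\end{proposition}
\begin{proof}
By Lemma~\ref{Lalg} it is enough to check that the $\hat\fk$-types of $M$ stay simple and pairwise nonisomorphic over $\fk$ and over $\fk_0$. The Levi factor $\mathfrak m=[\fk_0,\fk_0]$ of $\hat\fk$ lies in $[\hat\fk,\hat\fk]=[\fk,\fk]$. The radical of $\hat\fk$ acts on a $\hat\fk$-type $V$ by scalars. So $V$ is simple over $\mathfrak m$, and it is determined by $V|_{\mathfrak m}$ and the character $\eta_V={\rm tr}_V/\dim V$ of $\hat\fk$.

The module $M$ is a quotient of $\Ue(\g)\otimes V_0$ for a simple $\hat\fk$-submodule $V_0$. Hence $\eta_V-\eta_{V_0}$ is a rational multiple of the differential of a character of $\hat K$. Such a differential is zero as soon as it vanishes on $\fk$ or on $\fk_0$. So $\eta_V$ is determined by its restriction to either subalgebra.
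\end{proof}

\section{Proof of Theorems~\ref{Tmain} and~\ref{Tgen}}
By Proposition~\ref{Pred} and Theorem~\ref{TP}, Theorem~\ref{Tmain} follows from Theorem~\ref{Tgen}(b). So we assume that $\fk={\rm Lie}\,K$ and that $M$ is simple and admissible. Then $M$ is semisimple over $\fk$, being a quotient of $\Ue(\g)\otimes V_0$ for a simple $\fk$-submodule $V_0$. We will twice use the following fact~\cite[Proposition~3.15]{KL}: for a nonzero ideal $J$ of a prime Noetherian algebra $R$,
\begin{equation}\label{Edrop}
\GK R/J\le\GK R-1.
\end{equation}
We state three propositions, deduce Theorem~\ref{Tgen} from them, and then prove them.

\begin{proposition}\label{Pgeom}
There is a subspace $\fa^*\subset\ft^*$ such that $\overline{\mu(\cO)}=\overline{K\fa^*}$. Let $L$ be its centralizer in $K$, let $\fk=\fu^-\oplus\fl\oplus\fu$ be a parabolic decomposition, and let $\fs$ be the annihilator of $\fa^*$ in $\fl$. A general point of $\cO$ is $K$-conjugate to a point $e$ such that $\xi:=\mu(e)$ is a general point of $\fa^*$ and

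(a) $K_\xi=L$, and the group $S=K_e$ has Lie algebra $\fs$; in particular $[L,L]\subset S\subset L$ and $S$ is reductive,

(b) $\fs$ acts trivially on the skew-orthogonal complement of $(\fu^-\oplus\fu)\cdot e$ in $T_e\cO$,

(c) the orbit $Ke$ is closed in $\g^*$.
\end{proposition}

Fix such a point $e$. Write $\fl=\fa\oplus\fs$ with $\fa$ central in $\fl$; then $\fa$ is dual to $\fa^*$. For $x\in\g$ let $v_x\in\fv$ be the differential of $x|_\cO$ at $e$. It corresponds, up to sign, to the tangent vector $x\cdot e$. So the map $v:\fk\to\fv$ has kernel $\fs$, and $\omega(v_x,v_y)=\xi([x,y])$ for $x,y\in\fk$.

As in~\cite[Section~3.3]{LP}, we enlarge $A^\wedge_\hbar$ by forgetting the filtration of $B$. Put $\cA:=\mathbb A\otimes B$. Theorem~\ref{TL} and the equality $F_1B=\F$ give
$$A_\hbar^\wedge\subset\mathbb A+\hbar^2\cA\subset\cA.$$
Since $A\subset A_\hbar[\hbar^{-1}]$, we obtain a $Q$-equivariant homomorphism $\phi:A\to\cA[\hbar^{-1}]$. It maps $\g$ into
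$$\cL:=\hbar^{-2}\mathbb A+\cA.$$
We have $[\cL,\cL]\subset\cL$ and $[\cL,\cA]\subset\cA$. From now on {\it degree} refers to the grading in which $\fv$ and $\hbar$ have degree 1 and $B$ has degree 0. It is compatible with the product and with the action of $Q$. Both $\cA$ and $\cL$ are the direct products of their homogeneous components $\cA_k$, $\cL_k$, which are finite dimensional.

The space $v(\fa)$ is isotropic and is fixed pointwise by $S$. Put
$$\mathcal C:=\F[[v(\fa),\hbar]]\otimes B^S\subset\cA^S,$$
and define a homomorphism $j:\Ue(\fl)\to\cA[\hbar^{-1}]$ by
$$j(a)=\hbar^{-2}(\xi(a)+v_a)\quad(a\in\fa),\qquad j(s)=\iota(s)\quad(s\in\fs).$$
Let $\hc:\Ze(\fk)\to\Ze(\fl)=\Sa(\fa)\otimes\Ze(\fs)$ be the Harish-Chandra homomorphism, that is, the pullback along $\ft^*/W_L\to\ft^*/W_K$.

\begin{proposition}\label{Pnorm}
The map $\phi$ is injective. There is a continuous $S$-equivariant automorphism $\theta$ of the $\F[[\hbar]]$-algebra $\cA$ such that $\Psi:=\theta\circ\phi$ has the following properties:

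(a) $\Psi(x)\in\hbar^{-2}(\xi(x)+v_x)+\cL_{\ge0}$ for $x\in\fk$,

(b) $\Psi(\fk)$ commutes with $\mathcal C$,

(c) $\Psi(z)=j(\hc(z))$ for $z\in\Ze(\fk)$.
\end{proposition}

Let $\mathbb K$ be the fraction field of $\F[[v(\fa),\hbar]]$. For $\sigma\in\Sigma$ let $p_\sigma:\mathcal C[\hbar^{-1}]\to\mathbb K\otimes\End(\sigma)$ be the natural map.

\begin{proposition}\label{Pinv}
Assume that $\cO$ is $K$-coisotropic. Then $\Psi(A^K)\subset\mathcal C[\hbar^{-1}]$, and for every $\sigma\in\Sigma$ the algebra $p_\sigma\Psi(A^K)$ spans $\mathbb K\otimes\End(\sigma)$ over $\mathbb K$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Tgen}]
Let $z\in\Ze(\fk)$. By Proposition~\ref{Pnorm}(c), $\Psi(z)$ lies in $\mathcal C[\hbar^{-1}]$. Choose $\nu_\sigma$ to vanish on $\fa$. Then $p_\sigma\Psi(z)$ is the image under $j$ of the polynomial $z(\nu_\sigma+\cdot)\in\Sa(\fa)$. The map $j$ is injective on $\Sa(\fa)$, so
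\begin{equation}\label{Ecenter}
p_\sigma\Psi(z)=0\iff z|_{Y_\sigma}=0.
\end{equation}
Since $\Psi$ is injective, $z$ annihilates $M$ if and only if it vanishes on all $Y_\sigma$. This proves (a).

Now let $M$ be bounded, so that $\cO$ is $K$-coisotropic. Put $D:=A^K$ and $P_\sigma:=\ker(p_\sigma\Psi|_D)$. By Proposition~\ref{Pinv} the ideals $P_\sigma$ are prime, and their intersection is zero. The commutative algebra $\gr D=(\gr A)^K$ is finitely generated, so $D$ is Noetherian. By coisotropy the skew-orthogonal complement of $\fk\cdot e$ is $\fl\cdot e$, which has dimension $r$. Hence
$$\GK D=\dim\overline\cO/\!\!/K\le\dim\cO-\dim Ke=r.$$
On the other hand $\dim Y_\sigma=r$. Together with~(\ref{Edrop}) this gives:

\smallskip
$(*)$ every ideal $J\supsetneq P_\sigma$ of $D$ contains the image of some $z\in\Ze(\fk)$ with $z|_{Y_\sigma}\ne0$.
\smallskip

\noindent In particular a strict inclusion $P_\sigma\subsetneq P_\tau$ is impossible, since by~(\ref{Ecenter}) it would give $Y_\tau\subsetneq Y_\sigma$.

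For a $\fk$-type $V$, the space $H_V:=\Hom_\fk(V,M)$ is a simple $D$-module of dimension $[M:V]$. Indeed, for $0\ne\alpha\in H_V$ the $\fk$-equivariant map $\Ue(\g)\to\Hom_\F(V,M)$, $u\mapsto u\circ\alpha$, is surjective by the density theorem, so it is surjective on invariants. The annihilators of the modules $H_V$ have zero intersection, because $M$ is faithful over $A$. Put
$$\Lambda_\sigma:=\{V\mid H_V\neq0,\ P_\sigma H_V=0\},\qquad J_\sigma:=\bigcap_{V\in\Lambda_\sigma}\Ann_DH_V\supset P_\sigma.$$
The product of the ideals $P_\sigma$ is zero, so each $\fk$-type lies in some $\Lambda_\sigma$. Thus $\bigcap_\tau J_\tau=0$, and the prime ideal $P_\sigma$ contains some $J_\tau$. Then $P_\tau\subset P_\sigma$, so $P_\tau=P_\sigma$ and $J_\sigma=J_\tau=P_\sigma$. By~(\ref{Ecenter}), the set $\{\chi_V\mid V\in\Lambda_\sigma\}$ is therefore a dense subset of $Y_\sigma$.

We finish with polynomial identities, as in~\cite{PS1}. By the Amitsur--Levitzki theorem, the standard identity $s_{2k}$ holds for $n\times n$ matrices exactly when $n\le k$. Put $d:=\dim\sigma$. The algebra $D/P_\sigma$ satisfies $s_{2d}$ and maps onto $\End(H_V)$ for $V\in\Lambda_\sigma$. So $\dim H_V\le d$.

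If $d=1$ we are done. If $d>1$, then $D/P_\sigma$ does not satisfy $s_{2d-2}$, by Proposition~\ref{Pinv} and multilinearity. Hence the intersection of the ideals $\Ann_DH_V$, over all $V\in\Lambda_\sigma$ with $\dim H_V<d$, is strictly larger than $P_\sigma$. By $(*)$ the points $\chi_V$ for all such $V$ lie in a proper closed subset of $Y_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pgeom}]
We first find a Lagrangian subvariety of $\cO$, following~\cite{P1, P2}. Take a $\fk$-stable good filtration of $M$. The isotypic components of $\gr M$ are finite dimensional, so homogeneous $K$-invariants of positive degree act nilpotently on them. Thus $\Var(M)$ lies in the intersection of $\fk^\bot$ with the null-cone of $K$. By~\cite[Theorem~2]{P2} this intersection meets each nilpotent orbit in an isotropic subvariety. Also $\dim\Var(M)\ge\frac12\dim\cO$ by~\cite[Theorem~9.11]{KL}. So $\Var(M)\cap\cO$ has a Lagrangian component. Its smooth locus $X$ is $K$-stable and quasi-affine, and $\mu(X)=0$.

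For a $K$-stable Lagrangian subvariety $X\subset\mu^{-1}(0)$, the images of the moment maps of $\cO$ and of $T^*X$ have the same closure~\cite[Theorem~4]{TZh}. For quasi-affine $X$ this closure is $\overline{K\fa^*}$, where $\fa^*\subset\ft^*$ is spanned by the weights of the Borel semi-invariant rational functions on $X$~\cite[Section~3]{Kn}. This proves the first claim.

For general $\xi\in\fa^*$ we have $K_\xi=L$. By generic smoothness we may also assume that $\overline{K\fa^*}$ is smooth at $\xi$ with tangent space $\fk\cdot\xi+\fa^*$, and that $\mu:\cO\to\overline{K\fa^*}$ is smooth at $e$. The Lie algebra of $K_e$ is the annihilator of the image of $d_e\mu$, which is $\fs$. This gives (a).

The complement in (b) is $(d_e\mu)^{-1}(\fl^*)=(d_e\mu)^{-1}(\fa^*)$. It is the tangent space of $\mu^{-1}(\fa^*)$, which is smooth at $e$. By (a), all points of $\mu^{-1}(\fa^*)$ near $e$ are fixed by $S^\circ$. This gives (b).

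The orbit $K\xi$ is closed, so for (c) it suffices to show that $Le$ is closed. We have $Le=T_Le$, where $T_L$ is the connected center of $L$. If this orbit is not closed, there is a one-parameter subgroup $\gamma$ of $T_L$ such that $e_0=\lim_{t\to0}\gamma(t)e$ exists and differs from $e$. This property of $\gamma$ depends only on the set of $T_L$-weights which occur in $e$. So $\gamma$ can be taken from a finite list which does not depend on $e$. Its tangent vector $\dot\gamma$ is not in $\fs$, and therefore $\xi(\dot\gamma)\ne0$, as $\xi$ is general. But $\xi(\dot\gamma)=(e,\dot\gamma)=(e_0,\dot\gamma)=0$, because $e_0$ is nilpotent and commutes with $\dot\gamma$. This contradiction proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pnorm}]
Let $J$ be a nonzero ideal of $A$. By~(\ref{Edrop}) the zero set of $\gr J$ is a proper $G$-stable closed subset of $\overline\cO$, so it does not contain $e$. Hence $J_\hbar$ contains an element which is invertible in $A_\hbar^\wedge$, and $\phi(J)\ne0$. So $\phi$ is injective.

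Next we check that
\begin{equation}\label{Elead}
\phi(x)\in\hbar^{-2}(\xi(x)+v_x)+\cL_{\ge0}\qquad(x\in\fk).
\end{equation}
For $x\in\g$ the part of $\hbar^2\phi(x)$ of degree at most 1 is $(e,x)+v_x+c(x)\hbar$, where $c$ is a $Q$-invariant linear form on $\g$. By $\F^\times$-equivariance, $c$ vanishes on $\g(i)$ for $i\ne-1$. The image of $-1\in{\rm SL}_2$ lies in $Q$ and acts on $\g(-1)$ by $-1$. So $c=0$, and~(\ref{Elead}) follows.

The main step is the following lemma, a variant of the equivariant formal Darboux argument.

\begin{lemma}\label{Lrigid}
Let $\psi:\fk\to\cL$ be an $S$-equivariant homomorphism of Lie algebras which satisfies~(\ref{Elead}) and agrees with $\phi$ on $\fs$. Then $\psi=\theta\circ\phi|_\fk$ for a continuous $S$-equivariant $\F[[\hbar]]$-automorphism $\theta$ of $\cA$.
\end{lemma}
\begin{proof}
For $x\in\fk$ put $\delta_x:=\hbar^{-2}\ad v_x$. On symmetrized symbols this is the directional derivative which sends $v'\in\fv$ to $\omega(v_x,v')$. A basis of $\fk/\fs$ gives linearly independent directions.

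Suppose that $(\phi-\psi)(\fk)\subset\cL_{\ge k}$ for some $k\ge0$; this is true for $k=0$. Let $\beta:\fk/\fs\to\cL_k$ be the component of $\phi-\psi$ of degree $k$. We have
$$(\phi-\psi)([x,y])=[\phi(x),(\phi-\psi)(y)]+[(\phi-\psi)(x),\psi(y)].$$
In degree $k-1$ this reads $0=\delta_x\beta(y)-\delta_y\beta(x)$. The space $\cL$ consists of all power series in $\fv$ with coefficients in $\F\hbar^{-2}+\F\hbar^{-1}+B[[\hbar]]$. So the polynomial Poincar\'e lemma gives $g\in\cL_{k+1}$ with $\delta_xg=\beta(x)$ for all $x\in\fk$. Since $\beta$ is equivariant and $S$ is reductive, we can take $g$ to be $S$-invariant. By~(\ref{Eiota}) it then commutes with $\phi(\fs)$.

The derivation $\ad g$ raises degrees by $k+1$. So $\exp(\ad g)$ is an $S$-equivariant automorphism of $\cA$, and it preserves $\cL$. It fixes $\phi(\fs)$, and
$$\exp(\ad g)\phi(x)\equiv\phi(x)-\delta_xg\equiv\psi(x)\pmod{\cL_{\ge k+1}}.$$
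Replace $\phi$ by $\exp(\ad g)\circ\phi$ and repeat. The product of the resulting automorphisms converges to the required $\theta$.
\end{proof}

It remains to construct a convenient $\psi$. We use normalized parabolic induction, written in differential operators on the big cell in the manner of Conze~\cite{Co}. Let $P\subset K$ be the parabolic subgroup with Lie algebra $\fl\oplus\fu$. Identify the big cell of $K/P$ with $\fu^-$ by the exponential map, and let $\mathcal D(\fu^-)$ be its algebra of differential operators. The action on induced bundles twisted by half-densities is an $L$-equivariant homomorphism
$$\kappa:\Ue(\fk)\to\mathcal D(\fu^-)\otimes\Ue(\fl),\qquad\kappa(x)=\zeta_x+\tfrac12{\rm div}\,\zeta_x+b_x\quad(x\in\fk).$$
Here $\zeta_x$ is the vector field of the flow $\exp(-tx)$, and $b_x$ is the polynomial map $y\mapsto{\rm pr}_\fl(\exp(-\ad y)x)$ from $\fu^-$ to $\fl$. Normalized induction preserves infinitesimal characters, that is, $\kappa(z)=1\otimes\hc(z)$ for $z\in\Ze(\fk)$.

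For $x\in\fu$ let $\ell_x$ be the function $y\mapsto\xi([x,y])$ on $\fu^-$. As $K_\xi=L$, this identifies $\fu$ with $(\fu^-)^*$. The assignments
$$\ell_x\mapsto v_x\quad(x\in\fu),\qquad-\partial_y\mapsto\hbar^{-2}v_y\quad(y\in\fu^-)$$
define a homomorphism $\mathcal D(\fu^-)\to\mathbb A[\hbar^{-1}]$, because $v(\fu)$ and $v(\fu^-)$ are isotropic and $[-\partial_y,\ell_x]=\omega(v_y,v_x)$. Its image commutes with the image of $j$. Composing the product of these two maps with $\kappa$, we get an $S$-equivariant homomorphism $\psi:\Ue(\fk)\to\cA[\hbar^{-1}]$. By construction $\psi(\fk)\subset\cL$, the image of $\psi$ commutes with $\mathcal C$, and $\psi(z)=j(\hc(z))$.

Write $x=x_-+x_0+x_+$ according to $\fk=\fu^-\oplus\fl\oplus\fu$. Then $\zeta_x(0)=-\partial_{x_-}$ and $b_x(y)=x_0+{\rm pr}_\fl[x_+,y]+\dots$, where the dots are terms of order at least 2 in $y$. Hence
$$\psi(x)\equiv\hbar^{-2}\bigl(v_{x_-}+\xi(x_0)+v_{x_0}+v_{x_+}\bigr)=\hbar^{-2}(\xi(x)+v_x)\pmod{\cL_{\ge0}}.$$
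For $s\in\fs$ the field $\zeta_s$ is linear and $b_s=s$. So $\psi(s)=\hbar^{-2}q'_s+\iota(s)$, where $q'_s\in\Sa^2v(\fu^-\oplus\fu)$ is the symmetrized quadratic element which induces the action of $s$ on $v(\fu^-\oplus\fu)$. By Proposition~\ref{Pgeom}(b) we have $q'_s=q_s$, so $\psi(s)=\phi(s)$ by~(\ref{Eiota}). Lemma~\ref{Lrigid} now applies and gives (a), (b) and (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pinv}]
By coisotropy the skew-orthogonal complement of $v(\fk)$ in $\fv$ is $v(\fa)$. Let $c\in\cA^S$ be a nonzero element which commutes with $\Psi(\fk)$. By Proposition~\ref{Pnorm}(a) its lowest homogeneous term is killed by all $\delta_x$, $x\in\fk$. So this term lies in $(\F[v(\fa),\hbar]\otimes B)^S\subset\mathcal C$. By Proposition~\ref{Pnorm}(b) we can subtract it and repeat. Hence $c\in\mathcal C$, and this proves that $\Psi(A^K)\subset\mathcal C[\hbar^{-1}]$.

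The map $\fa^*\to\ft^*/W_K$ is finite and $\xi$ is general. So there are $z_1,\dots,z_r\in\Ze(\fk)$ whose symbols $\bar z_i\in\Sa^{m_i}(\fk)^K$ have linearly independent differentials along $\fa^*$ at $\xi$. Put
$$w_i:=\hbar^{2m_i}z_i-\bar z_i(\xi)\in A_\hbar,\qquad R:=\F[[t_1,\dots,t_r,\hbar]].$$
The elements $w_i$ commute and lie in the maximal ideal of $A_\hbar^\wedge$. So $t_i\mapsto w_i$ defines a homomorphism $R\to A_\hbar^\wedge$. The next lemma provides enough global invariants.

\begin{lemma}\label{Lrank}
Put $n:=\dim B^S$. There are $a_1,\dots,a_n\in A_\hbar^K$ which are linearly independent over $R$ in $A_\hbar^\wedge$.
\end{lemma}
\begin{proof}
The algebra $\bar A:=A_\hbar^\wedge/\hbar A_\hbar^\wedge=\F[[\fv]]\otimes\gr B$ is the completion of $\gr A$ at $e$. Its reduced quotient $\F[[\fv]]$ is the completed local ring of $\cO$. The images $\bar w_i\in\bar A$ of the $w_i$ have linearly independent differentials along $\cO$, because the image of $d_e\mu$ contains $\fa^*$. Choose an $S$-stable complement to the span of these differentials in $\fv$, and let $\fw\subset\bar A$ be spanned by this complement and the $\bar w_i$.

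The composition $\F[[\fw]]\to\bar A\to\F[[\fv]]$ is an isomorphism. The ideals $\F[[\fv]]\otimes\gr_{\ge k}B$ form a finite $S$-stable filtration of $\bar A$ with quotients $\F[[\fw]]\otimes\gr_kB$. So $\bar A$ is free over $\F[[\fw]]$, and $\Gamma:=\bar A/\fw\bar A$ is isomorphic to $B$ as an $S$-module.

The scheme $Z:={\rm Spec}\,\Gamma$ is a finite $S$-stable subscheme of $\g^*$ supported at $e$. Its intersection with $\cO$ is a reduced point, so $T_eZ\cap\fk\cdot e=0$. Consider the map $K\times^SZ\to\g^*$. By Proposition~\ref{Pgeom}(c) it is a closed embedding on the reduced subscheme $K/S$, so it is finite and injective. It is also injective on tangent spaces. Hence it is a closed embedding. As $K$ is reductive, the restriction map
$$\Sa(\g)^K\to\F[K\times^SZ]^K=\Gamma^S$$
is surjective. It factors through $(\gr A)^K=A_\hbar^K/\hbar A_\hbar^K$. Choose $a_1,\dots,a_n\in A_\hbar^K$ which map to a basis of $\Gamma^S$. By Nakayama's lemma their images in $\bar A$ are part of a basis over $\F[[\fw]]$.

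Suppose that $\sum_kf_ka_k=0$ with $f_k\in R$ not all zero. Since $A_\hbar^\wedge$ has no $\hbar$-torsion, we may assume that not all $f_k$ are divisible by $\hbar$. Reducing modulo $\hbar$, we get a nontrivial relation over $\F[[\fw]]$, which is impossible.
\end{proof}

By Proposition~\ref{Pnorm}(c), the homomorphism $R\to\cA$, $t_i\mapsto\theta(w_i)$, takes values in the center of
$$\mathcal C=\prod_{\sigma\in\Sigma}\F[[v(\fa),\hbar]]\otimes\End(\sigma).$$
The symbol of $\hc(z_i)$ is $\bar z_i|_{\fl^*}$. So in each factor, modulo terms of degree at least 2, $\theta(w_i)$ is the image under $v$ of $d_\xi(\bar z_i|_{\fa^*})\in\fa$. These images form a basis of $v(\fa)$. Hence $R$ maps isomorphically onto the center of each factor. It follows that $\mathcal C$ is a free $R$-module of rank $n$, and
$$\mathcal C\otimes_R{\rm Frac}\,R=\prod_{\sigma\in\Sigma}\mathbb K\otimes\End(\sigma).$$
By Lemma~\ref{Lrank} the elements $\theta(a_1),\dots,\theta(a_n)\in\mathcal C$ are a basis of this space over ${\rm Frac}\,R$. They lie in the $\F[\hbar]$-span of $\Psi(A^K)$. Projecting to the factor $\sigma$, we obtain the claim.
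\end{proof}

\section{Proof of Theorem~\ref{Tgoldie}}
Let first $n=1$. Let $I$ be the maximal ideal of $\Ue(\mathfrak{sp}_6)$ with infinitesimal character $\rho/2=(\frac32,1,\frac12)$. This ideal was studied by McGovern~\cite{Mc}, Premet~\cite[Remark~4.3]{Pr}, and Losev and Panin~\cite[Section~4]{LP}. It is completely prime. Its orbit $\cO$ has Jordan type $(2,2,2)$, so $\overline\cO=\{X\in\mathfrak{sp}_6\mid X^2=0\}$. The module $E$ is two-dimensional, and $\mathfrak q=\mathfrak{so}_3$ acts on it by the spinor representation. We have to produce a suitable module annihilated by $I$.

\begin{lemma}\label{Lex}
Let $\g=\mathfrak{sp}_6$ and $\fk=\mathfrak{sp}_2^{\oplus3}$. There is a simple $(\g,\fk)$-module $M$ with annihilator $I$ in which the trivial $\fk$-module occurs at least twice.
\end{lemma}
\begin{proof}
In the Weyl algebra $\mathcal D(\mathbb C^3)$ the operators $q=xz-y^2$ and $\Delta=4\partial_x\partial_z-\partial_y^2$ generate $\mathfrak{sp}_2$. The operators $\epsilon_+=x\partial_y+2y\partial_z$ and $\epsilon_-=2y\partial_x+z\partial_y$ generate $\mathfrak{so}_3$, which commutes with $\mathfrak{sp}_2$. Let $u$ be the class of $x^{1/2}q^{-1}$ in the module
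$$x^{1/2}\mathbb C[x^{\pm1},y,z,q^{-1}]\big/x^{1/2}\mathbb C[x^{\pm1},y,z].$$
We have $\Delta(x^aq^b)=4b(a+b+\frac12)x^aq^{b-1}$ and $\epsilon_-^2x^{1/2}=qx^{-3/2}$. Hence
$$qu=\Delta u=\epsilon_+u=\epsilon_-^2u=0,\qquad\epsilon_-u\ne0.$$
So $u$ and $\epsilon_-u$ span a simple two-dimensional $\mathfrak{so}_3$-module $F$ on which $\mathfrak{sp}_2$ acts by zero. The module $N:=\mathcal D(\mathbb C^3)u$ is locally finite over $\mathfrak{sp}_2\oplus\mathfrak{so}_3$.

The Weyl algebra $\mathcal D:=\mathcal D(\mathbb C^3)^{\otimes3}$ contains the dual pair formed by $\g$ and the diagonal $\mathfrak{so}_3$. The image of $\Ue(\g)$ in it is $\mathcal D^{{\rm O}_3}$~\cite{Ho}. Put
$$M':=\Hom_{\mathfrak{so}_3}(F,N^{\otimes3}),\qquad H:=\Hom_{\mathfrak{so}_3}(F,F^{\otimes3})\subset M'.$$
Then $M'$ is a $(\g,\fk)$-module and $\fk$ acts on $H$ by zero. The permutations of the three factors act on the two-dimensional space $H$ irreducibly. The Casimir operator of $\mathfrak{so}_3$ acting diagonally on the factors $i,j$ is ${\rm O}_3$-invariant, so it comes from $\Ue(\g)$. It acts on $F^{\otimes3}$ as a nonzero multiple of the transposition $(ij)$ plus a scalar. Therefore $H$ embeds in any simple quotient $M$ of $\Ue(\g)H$.

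It remains to find the annihilator of $M$. For this dual pair the infinitesimal character $\lambda$ of $\mathfrak{so}_3$ corresponds to the infinitesimal character $(\lambda,\frac32,\frac12)$ of $\g$~\cite{Pz}. For $F$ we have $\lambda=1$. So $\Ann M\subset I$.

Consider the $\g$-module $M'':=\Hom_{\mathfrak{so}_3}(F,\mathcal D\otimes_{\Ue(\mathfrak{so}_3)}F)$. An element of $\Ue(\g)$ which kills its canonical vector $F\to1\otimes F$ kills all of $M'$. Thus $\Ue(\g)/\Ann M$ is a subquotient of $M''$. For the Bernstein filtration, $\gr\mathcal D$ is the algebra of functions on $\Hom(\mathbb C^3,\mathbb C^6)$. The moment maps to $\mathfrak{so}_3$ and to $\g$ are $T\mapsto T^*T$ and $T\mapsto TT^*$. The module $\gr M''$ is a quotient of $(\gr\mathcal D/(T^*T)\otimes\End F)^{{\rm SO}_3}$. It is finitely generated over $\Sa(\g)$, and it is supported on $\overline\cO$ because $T^*T=0$ implies $(TT^*)^2=0$. So $\GVar(M)\subset\overline\cO$, and~(\ref{Edrop}) gives $\Ann M=I$.
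\end{proof}

The orbit $\cO$ is open in the cotangent bundle of the Lagrangian Grassmannian of $\mathbb C^6$. A Borel subgroup of ${\rm Sp}_2^3$ acts on the big cell of this Grassmannian, which is the space of symmetric $3\times3$ matrices. Its unipotent radical translates the diagonal entries, and its torus multiplies the other three entries by the independent characters $t_it_j$. So the Grassmannian is $K$-spherical, and therefore $\cO$ is $K$-coisotropic, see~\cite[Theorem~2]{TZh}. Hence the module $M$ of Lemma~\ref{Lex} is bounded. Corollary~\ref{Cmain}(b) gives $C_M\le2$, so $C_M=2$.

For general $n$ take the outer tensor power $M^{\boxtimes n}$. It is simple and its largest multiplicity is $2^n$. The W-algebra module attached to its annihilator is $E^{\otimes n}$. By~\cite[Theorem~1.2]{LP} the Goldie rank is at most $2^n/d$, where $d$ is the greatest common divisor of the dimensions of the projective representations of the stabilizer of $E^{\otimes n}$ in ${\rm O}_3^n$ with the same multiplier as $E^{\otimes n}$. The restriction of such a representation to ${\rm SO}_3^n$ is a sum of outer tensor products of $n$ even-dimensional ${\rm SL}_2$-modules. So $d=2^n$ and the Goldie rank is 1.\qed

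\end{document}
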